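\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\lieg}{\mathfrak{g}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Rational moduli spaces of K3 surfaces]{The moduli spaces of K3 surfaces of genus $4$, $10$ and $18$ are rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F_g$ be the moduli space of complex primitively polarized K3 surfaces of genus $g$. We prove that $\F_4$, $\F_{10}$ and $\F_{18}$ are rational varieties. They were known to be unirational, classically for $g=4$ and by the work of S.~Mukai for $g=10$ and $18$.
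\end{abstract}

\maketitle

{\bf I. Introduction.} Let $g\geq 2$, and let $\F_g$ be the coarse moduli space of complex K3 surfaces with a primitive polarization of degree $2g-2$. It is an irreducible variety of dimension $19$. One of the basic problems in its birational geometry is the following.

\begin{question}\label{q1}
For which $g$ is $\F_g$ \emph{rational}? In other words, when is a general K3 surface of genus $g$ classified by $19$ independent parameters?
\end{question}

Gritsenko, Hulek and Sankaran \cite{ghs} proved that $\F_g$ is of general type for $g\geq 63$. At the other end, $\F_g$ is unirational for $g\leq 14$ and for $g=16,18,20,21,22$. This is classical for $g\leq 5$, and the other cases are due to Mukai, except for $g=14,21,22$; see \cite{nuer,meng,fv22} and the references there. Rationality has been established for some universal families, namely in genus $14$ by Farkas and Verra \cite{fv14} and in genus $8$ by Di Tullio \cite{dt}. For $\F_g$ itself we know of only two earlier cases. The space $\F_6$ is birational to a quotient of $\PP^{22}$ by $\PGL_2$ \cite{mukai88}, to which Katsylo's results \cite{katsylo84} apply. The space $\F_{12}$ is birationally a projective bundle over the moduli space of curves of genus $3$; its rationality is recorded in \cite[Theorem 1.3]{klpz}, whose authors believe it was known to Mukai.

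Here we settle three more cases of Question~\ref{q1}.

\begin{theorem}\label{t:main}
The moduli spaces $\F_4$, $\F_{10}$ and $\F_{18}$ of polarized K3 surfaces of degree $6$, $18$ and $34$ are rational.
\end{theorem}

\noindent
A general nodal cubic fourfold determines, and is determined by, the sextic K3 surface of lines through its node \cite[\S4.2]{hassett}. Theorem~\ref{t:main} therefore shows that the moduli space of nodal cubic fourfolds is rational too.

The three spaces are known to be birational to quotients by $\SO_5$, $G_2$ and $\Spin_9$, respectively. Each of these groups is defined by a tensor, and we let that tensor vary while the remaining data stay fixed. This exhibits $\F_g$ birationally as a product $B_g\times\PP^n$, with $n=9$ or $13$. We do not know whether $B_4$ and $B_{18}$ are rational; the first is the moduli space of cubic threefolds. However, they become rational after multiplication by $\PP^4$ and $\PP^8$, respectively, and that suffices. Comparing the dimension of a projective bundle with the level of stable rationality of its base is a standard device, used for instance in \cite{dt}. Our argument leaves the remaining small genera open, including $g=2$ and $3$.

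\medskip
\noindent
{\bf II. Twisting.} Varieties are irreducible and defined over $\CC$, the symbol $\simeq$ denotes birational equivalence, and $\PP(E)$ is the space of lines in $E$. If a linear algebraic group $G$ acts on $X$, we write $X/G$ for any model of the field $\CC(X)^G$. The tools in this section are the slice method and the ``no-name lemma''; see \cite{bk} and \cite{dolgachev87}.

Let $X\to Y$ be a dominant $G$-equivariant morphism. Suppose that $y\in Y$ has a dense orbit and stabilizer $H$, and that the fiber $X_y$ is irreducible. Then $G\times^H X_y$ is open in $X$, so that
\begin{equation}\label{e.slice}
X/G\simeq X_y/H .
\end{equation}
If the action of $G$ on $X$ is \emph{generically free}, i.e., has trivial stabilizers on a dense open set, then so is the action of $H$ on $X_y$.

\begin{lemma}\label{l:twist}
Let $\widetilde G\to G$ be a surjection of linear algebraic groups with central kernel $Z$, and let $G$ act generically freely on $X$. Let $E$ and $L$ be $\widetilde G$-equivariant vector bundles on $X$, of ranks $r$ and $1$, on which $Z$ acts by the same character. Then, over a suitable invariant dense open set, $E$ is equivariantly isomorphic to $L^{\oplus r}$, and any given equivariant subbundle of $E$ has an equivariant complement.

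In particular, if $X'\to X$ is $\PP(E)$ or another flag bundle of $E$, of relative dimension $d$, then $X'/G\simeq X/G\times\PP^d$.
\end{lemma}

\begin{proof}
After shrinking $X$, we may assume that $X\to X/G$ is a $G$-torsor \cite[Theorem 4.7]{bf}. The twist $E\otimes L^{-1}$ is $G$-equivariant, so it descends to a vector bundle on $X/G$, and so do its equivariant subbundles. Near the generic point of $X/G$, a vector bundle is trivial and a subbundle is a direct summand.
\end{proof}

\begin{lemma}\label{l:A1A1}
Let $H$ be a connected semisimple group of type $A_1\times A_1$, and let $R$ be a representation such that $H$ acts generically freely on $\PP(R)$. Then $\PP(R)/H\times\PP^{12}$ is rational.
\end{lemma}

\begin{proof}
The group $\SL_2$ acts generically freely on $(\CC^2)^{\oplus 2}$, and the determinant generates the field of invariants. The group $\SO_n$ acts generically freely on $(\CC^n)^{\oplus(n-1)}$, and by Witt's theorem the field of invariants is the function field of the space of symmetric $(n-1)\times(n-1)$ Gram matrices. Now $H$ is one of
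\[
\SL_2\times\SL_2,\qquad \SL_2\times\SO_3,\qquad \SO_3\times\SO_3,\qquad \SO_4 .
\]
Hence $H$ has a generically free representation $M$ with $M/H$ rational, of dimension $m=8,10,12,12$, respectively. Applying Lemma~\ref{l:twist}, with $Z$ and $L$ trivial, to both projections of $\PP(R)\times M$, we find
\[
\PP(R)/H\times\A^m\simeq(\PP(R)\times M)/H\simeq M/H\times\PP^{\dim R-1}. \qedhere
\]
\end{proof}

\medskip
\noindent
{\bf III. The groups $G_2$ and $\Spin_{10}$.} These groups enter through two theorems of Mukai. A general K3 surface of genus $10$ is a linear section of codimension $3$ of the closed $G_2$-orbit in $\PP(\lieg_2)$ \cite{mukai88}. A general K3 surface of genus $18$ is the zero locus of five sections of the rank two spinor bundle on the variety of planes in a smooth $7$-dimensional quadric \cite{mukai92}; the sections of this bundle form the $16$-dimensional spin representation $\Delta$ of $\Spin_9$. Mukai shows that these descriptions are unique up to the action of the group, and so obtains
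\begin{equation}\label{e.mukai}
\F_{10}\simeq\Gr(3,\lieg_2)/G_2,\qquad \F_{18}\simeq\Gr(5,\Delta)/\Spin_9 .
\end{equation}

To describe $G_2$, let $V_7$ be a $7$-dimensional vector space. Choose a basis $z$, $a_1$, $a_2$, $a_3$, $b_1$, $b_2$, $b_3$ of $V_7^*$, and mark the vectors of the dual basis with stars. The trivector
\begin{equation}\label{e.psi}
\psi_0=a_1^*\wedge a_2^*\wedge a_3^*+b_1^*\wedge b_2^*\wedge b_3^*+z^*\wedge\sum_{i=1}^3a_i^*\wedge b_i^*
\end{equation}
defines a point of $\PP(\Lambda^3V_7)$ whose $\PGL(V_7)$-orbit is open and whose stabilizer is $G_2$; see \cite{sk} and \cite[Table 1.2]{gl}. As a $G_2$-module, $\Lambda^2V_7^*$ is $\lieg_2\oplus V_7$. Thus the kernel of the contraction $\Lambda^2V_7^*\to V_7$, $\omega\mapsto\iota_\omega\psi_0$, is the adjoint representation $\lieg_2$.

The action of $\Spin_9$ on $\Delta$ extends to a half-spin representation of $\Spin_{10}$. Let $V_{10}$ be the vector representation. The center $Z\cong\mu_4$ of $\Spin_{10}$ acts on $\Delta$ by a character $\chi$ of order $4$, and on $V_{10}$ by $\chi^2$. From now on we put
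\[
G=\Spin_{10}/Z .
\]
The non-isotropic lines form an open orbit in $\PP(V_{10})$, and the stabilizer of such a line in $\Spin_{10}$ is $Z\cdot\Spin_9$. There is an equivariant surjection $\kappa\colon S^2\Delta\to V_{10}$. For $0\neq v\in V_{10}$, the quadratic form $q_v(s)=\langle\kappa(s^2),v\rangle$ corresponds to Clifford multiplication $v\colon\Delta\to\Delta^*$. It has rank $8$ if $v$ is isotropic, and rank $16$ otherwise.

We need the following cases of the classification of generic stabilizers by Guralnick and Lawther \cite[Tables 1.1, 1.4 and 1.5]{gl}. (Their tables list the actions whose generic stabilizer is nontrivial.)
\begin{enumerate}
\item[(a)] For $n=4$ and $5$, the group $\PGL_n$ acts generically freely on the space of cubic hypersurfaces in $\PP^{n-1}$.
\item[(b)] The group $\PGL(V_7)$ acts generically freely on $\Gr(3,\Lambda^2V_7^*)$.
\item[(c)] The generic stabilizer of $G$ on $\Gr(k,\Delta)$ is trivial for $k=5$, finite for $k=4$, and connected semisimple of type $A_1\times A_1$ for $k=3$.
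\end{enumerate}
In the last case there is a dense orbit, since $45-6=\dim\Gr(3,\Delta)$.

\begin{lemma}\label{l:flag}
The group $G$ acts generically freely on the variety $\Fl(3,4;\Delta)$ of flags $U_3\subset U_4\subset\Delta$, where $\dim U_k=k$.
\end{lemma}

\begin{proof}
We first show that $\kappa(S^2U_4)=V_{10}$ for general $U_4$. This fails exactly when $q_v$ vanishes on $U_4$ for some $v\neq0$. Since $\dim\PP(V_{10})=9$, it is enough to check that for each fixed $v$ this condition has codimension at least $10$ in $\Gr(4,\Delta)$. If $q_v$ is nondegenerate, the codimension is $10$. Otherwise $q_v$ has an $8$-dimensional radical $D$. The condition $\dim(U_4\cap D)=j$ has codimension $j(4+j)$, and the image of $U_4$ in $\Delta/D$ must then be an isotropic subspace of dimension $4-j$. The total codimension is
\[
j(4+j)+\tfrac12(4-j)(5-j)\geq 10\qquad(0\leq j\leq4),
\]
as required.

Now let $U_4$ be general. An element of $\Spin_{10}$ which acts on $U_4$ by a scalar acts on $V_{10}=\kappa(S^2U_4)$ by a scalar, and hence lies in $Z$. So the stabilizer of $U_4$ in $G$ acts faithfully on $\PP(U_4^*)$. It is finite by (c), and therefore only its identity element preserves a general hyperplane $U_3\subset U_4$.
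\end{proof}

\medskip
\noindent
{\bf IV. Proof of Theorem~\ref{t:main}.} Let $V_5$ be a $5$-dimensional vector space, and set
\begin{gather*}
B_4=\PP(S^3V_5^*)/\PGL(V_5),\qquad B_{10}=\Gr(3,\Lambda^2V_7^*)/\PGL(V_7),\\
B_{18}=\Gr(5,\Delta)/G .
\end{gather*}
These varieties have dimensions $10$, $6$ and $10$. Ranestad and Schreyer \cite{rs} related $B_4$ to $B_{18}$ by means of the ten quadrics apolar to a cubic threefold. These quadrics appear below, although we do not use that relation. Our first step is to split off a projective space from $\F_g$.

\begin{proposition}\label{p:red}
There are birational equivalences
\[
\F_4\simeq B_4\times\PP^9,\qquad \F_{10}\simeq B_{10}\times\PP^{13},\qquad \F_{18}\simeq B_{18}\times\PP^9 .
\]
\end{proposition}

\begin{proof}
\emph{Genus $4$.} We view elements of $S^2V_5$ as second order differential operators, and consider
\[
I=\{([\sigma],[f]) : \sigma(f)=0\}\subset\PP(S^2V_5)\times\PP(S^3V_5^*).
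\]
Let $I'\subset I$ be the open set where $\sigma$ is nondegenerate. If $q\in S^2V_5^*$ is the form dual to such a $\sigma$, we have the harmonic decomposition $S^3V_5^*=\ker\sigma\oplus qV_5^*$. Thus $I'$ is irreducible, and it parametrizes pairs consisting of a smooth quadric $Q\subset\PP^4$ and a member of $|\OO_Q(3)|$. A general K3 surface of genus $4$ is embedded by its polarization as such a complete intersection \cite{sd}. It lies on only one quadric, and isomorphisms of polarized surfaces are induced by $\PGL(V_5)$. Hence $\F_4\simeq I'/\PGL(V_5)$.

Let $I''\subset I$ be the open set where the first partial derivatives of $f$ are linearly independent. For such $f$, the map $S^2V_5\to V_5^*$, $\sigma\mapsto\sigma(f)$, is surjective, since its transpose $v\mapsto\partial_vf$ is injective. The kernels form an equivariant vector bundle $E$ of rank $10$, and $I''=\PP(E)$ is irreducible. The sets $I'$ and $I''$ both contain the point given by $\sigma=\sum_{i<j}\partial_i\partial_j$ and $f=\sum_i x_i^3$. They therefore share an invariant dense open subset, and $\F_4\simeq\PP(E)/\PGL(V_5)$.

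A scalar $t\in\GL(V_5)$ acts on $E$ by $t^2$, and on $\OO(-1)\otimes\det V_5$ by $t^{-3}t^5=t^2$. The first equivalence now follows from (a) and Lemma~\ref{l:twist}.

\smallskip
\emph{Genus $10$.} This time we take
\[
I=\{([\psi],N) : \iota_\omega\psi=0\text{ for all }\omega\in N\}\subset\PP(\Lambda^3V_7)\times\Gr(3,\Lambda^2V_7^*).
\]
The part $I'$ of $I$ over the open orbit of $[\psi_0]$ is a bundle with fiber $\Gr(3,\lieg_2)$. It is irreducible, and $\F_{10}\simeq I'/\PGL(V_7)$ by \eqref{e.slice} and \eqref{e.mukai}.

The equations of $I$ say that $\psi$ annihilates $N\wedge V_7^*\subset\Lambda^3V_7^*$. Let $I''\subset I$ be the open set where the multiplication map $N\otimes V_7^*\to\Lambda^3V_7^*$ is injective. Then $I''=\PP(E)$ for an equivariant vector bundle $E$ of rank $35-21=14$ on an open subset of the Grassmannian. We have to exhibit a point of $I'\cap I''$. Let $N$ be spanned by
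\[
\omega_1=a_2\wedge b_3-a_3\wedge b_2,\quad \omega_2=a_3\wedge b_1-a_1\wedge b_3,\quad \omega_3=a_1\wedge b_2-a_2\wedge b_1 .
\]
By \eqref{e.psi}, the contraction of $\psi_0$ with $a_i\wedge b_j$ vanishes for $i\neq j$, so $([\psi_0],N)\in I'$. Suppose that $\sum_i v_i\wedge\omega_i=0$, with $v_i\in V_7^*$. Separating terms by their degrees in $z$, in the $a_i$ and in the $b_i$, we may assume that the three $v_i$ all lie in $\langle z\rangle$, or all in $\langle a_1,a_2,a_3\rangle$, or all in $\langle b_1,b_2,b_3\rangle$. In the first case they vanish, because the $\omega_i$ are independent. In the second, write $v_i=\sum_l c_{il}a_l$. The coefficients of $b_1,b_2,b_3$ give
\[
v_i\wedge a_j=v_j\wedge a_i\qquad(i\neq j).
\]
This means that $c_{il}=0$ and $c_{ii}=-c_{jj}$ whenever $\{i,j,l\}=\{1,2,3\}$, so again all the $v_i$ vanish. The third case follows on exchanging $a_i$ with $b_i$, which fixes $\omega_1,\omega_2,\omega_3$. Thus $([\psi_0],N)\in I''$, and $\F_{10}\simeq\PP(E)/\PGL(V_7)$.

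A scalar $t\in\GL(V_7)$ acts on $E$ by $t^3$. If $\mathcal N$ is the tautological subbundle on the Grassmannian, then $t$ acts on $\det\mathcal N\otimes\det V_7$ by $t^{-6}t^7=t$. We conclude by (b) and Lemma~\ref{l:twist}, taking for $L$ the cube of this line bundle.

\smallskip
\emph{Genus $18$.} By \eqref{e.mukai}, and by \eqref{e.slice} applied to the second projection,
\[
\F_{18}\simeq\bigl(\Gr(5,\Delta)\times\PP(V_{10})\bigr)/G .
\]
Let $\U_5$ be the tautological subbundle on $\Gr(5,\Delta)$. The center $Z$ acts on $(\det\U_5)^{2}$ by $\chi^{10}=\chi^2$, which is also its character on $V_{10}$. By (c), Lemma~\ref{l:twist} applies to the first projection, and gives the last equivalence.
\end{proof}

The variety $B_{10}$ is birational to the moduli space of plane quartics: the seven principal $6\times6$ Pfaffians of a general net $N$ generate the apolar ideal of a general ternary quartic, and the resolution of this ideal recovers $N$. This is due to Mukai \cite{mukaifano}; see also \cite{schreyer}. The moduli space of plane quartics is rational by a theorem of Katsylo \cite{katsylo96}, so Proposition~\ref{p:red} shows that $\F_{10}$ is rational. The two other cases of Theorem~\ref{t:main} result from the proposition and the next two lemmas.

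\begin{lemma}\label{l:B4}
The variety $B_4\times\PP^4$ is rational.
\end{lemma}

\begin{proof}
A scalar $t\in\GL(V_5)$ acts by $t^{-1}$ both on $V_5^*$ and on the line bundle $\OO(-2)\otimes\det V_5$ over $\PP(S^3V_5^*)$. So (a), Lemma~\ref{l:twist} and \eqref{e.slice} give
\[
B_4\times\PP^4\simeq\bigl(\PP(S^3V_5^*)\times\PP(V_5^*)\bigr)/\PGL(V_5)\simeq\PP(S^3V_5^*)/P,
\]
where $P\subset\PGL(V_5)$ is the stabilizer of a hyperplane $W=\{x_0=0\}$. A splitting $V_5=W\oplus\CC$ identifies $P$ with $W\rtimes\GL(W)$, and lets us write a cubic form as
\[
f=f_3+x_0f_2+x_0^2f_1+x_0^3f_0,\qquad f_i\in S^iW^* .
\]
With a suitable choice of sign, $w\in W$ fixes $f_3$ and replaces $f_2$ by $f_2+\partial_wf_3$.

We now work over $\PP(S^3W^*)$, where $\PGL(W)$ acts generically freely by (a). A scalar $t\in\GL(W)$ acts on $L=\OO(-1)\otimes\det W$ by $t^{-3}t^4=t$. Hence Lemma~\ref{l:twist} applies, with a power of $L$, to every equivariant bundle on which the scalars act by a character. Over the locus of smooth cubic surfaces, the derivatives $\partial_wf_3$ form a subbundle of rank $4$ of $S^2W^*\otimes\OO$. Choose an equivariant complement $C$ over an invariant dense open subset $\Omega$ of this locus. Every $W$-orbit of cubics with $[f_3]\in\Omega$ meets the $\GL(W)$-invariant subvariety
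\[
\Sigma=\{[f] : [f_3]\in\Omega,\ f_2\in C_{[f_3]}\}
\]
in exactly one point. It follows that $\PP(S^3V_5^*)/P\simeq\Sigma/\GL(W)$.

The variety $\Sigma$ is the total space of the vector bundle
\[
C(1)\oplus\bigl(W^*\otimes\OO(1)\bigr)\oplus\OO(1)
\]
over $\Omega$, and a scalar $t$ acts on the three summands by $t$, $t^2$ and $t^3$. After shrinking $\Omega$, Lemma~\ref{l:twist} identifies this bundle equivariantly with $L^{\oplus6}\oplus(L^2)^{\oplus4}\oplus L^3$. Divide each of the last ten coordinates by the appropriate power of the first. This makes $\Sigma$ equivariantly birational to $L\times\A^{10}$, with trivial action on $\A^{10}$. The scalars act transitively on the nonzero vectors in each fiber of $L$, so
\[
\Sigma/\GL(W)\simeq\Omega/\PGL(W)\times\A^{10}.
\]
The first factor is the moduli space of cubic surfaces, which is birational to the weighted projective space $\PP(1,2,3,4,5)$ \cite[\S9.4.5]{cag}.
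\end{proof}

\begin{lemma}\label{l:B18}
The variety $B_{18}\times\PP^8$ is rational.
\end{lemma}

\begin{proof}
Let $X$ be the variety of flags $U_3\subset U_4\subset U_5\subset\Delta$, let $Y=\Fl(3,4;\Delta)$, and denote the tautological bundles by $\U_k$. We compute $X/G$ in two ways.

Over $\Gr(5,\Delta)$, the variety $X$ is a flag bundle of $\U_5$, of relative dimension $4+3=7$, and $Z$ acts on both $\U_5$ and $\det\U_5$ by $\chi$. Over $Y$, it is the $\PP^{11}$-bundle $\PP(\Delta/\U_4)$, and $Z$ acts on both $\Delta/\U_4$ and $\U_4/\U_3$ by $\chi$. The action of $G$ on each base is generically free, by (c) and Lemma~\ref{l:flag}. Lemma~\ref{l:twist} therefore yields
\begin{equation}\label{e.two}
B_{18}\times\PP^7\simeq X/G\simeq Y/G\times\PP^{11}.
\end{equation}

Take $U_3$ in the dense orbit of $\Gr(3,\Delta)$, and let $H\subset G$ be its stabilizer. The center $Z$ acts on $R=(\Delta/U_3)\otimes\det U_3$ by $\chi^4=1$, so $R$ is a linear representation of $H$. The fiber of $Y$ over $U_3$ is $\PP(R)$. Hence $Y/G\simeq\PP(R)/H$ by \eqref{e.slice}, and $H$ acts generically freely on $\PP(R)$ by Lemma~\ref{l:flag}. According to (c), the group $H$ is connected semisimple of type $A_1\times A_1$, so Lemma~\ref{l:A1A1} shows that $Y/G\times\PP^{12}$ is rational. By \eqref{e.two}, this variety is birational to $B_{18}\times\PP^8$.
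\end{proof}

\end{document}
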